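# Concordance homomorphisms between υ and the signature, and the nonorientable four-genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozsváth, Stipsicz and Szabó proved that their concordance homomorphism $\upsilon$ constrains nonorientable knot cobordisms. We prove the same inequality, with the same constants, for a family of homomorphisms $\upsilon_t$, $0\le t\le1$, with $\upsilon_0=\upsilon$ and $\upsilon_1=\sigma/2$. The family spans an infinite-dimensional space. As a consequence, there is a subgroup $\mathbb Z^\infty$ of topologically slice knots in which the nonorientable four-genus grows linearly on the multiples of every nonzero element.

## 1. Introduction

Surfaces are smooth, compact and connected, and $\mathcal C$ is the smooth concordance group. For a cobordism $F\subset[0,1]\times S^3$ between knots, put $b(F)=-\chi(F)$; this is the number called $b_1(F)$ in [OSS]. We use the sign conventions of [OSS]. Thus $\sigma(T_{2,3})=-2$, and a nowhere zero normal field on a surface $F\subset B^4$ induces the framing $-e(F)$ on its boundary.

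The main theorem of [OSS] says that $f=\upsilon$ satisfies
$$\Big|f(K_0)-f(K_1)+\frac{e(F)}4\Big|\le\frac{b(F)}2\tag{1.1}$$
for every cobordism $F$ from $K_0$ to $K_1$, orientable or not. By Gordon and Litherland [GL], so does $f=\sigma/2$. Hence the nonorientable four-genus satisfies
$$\gamma_4(K)\ge|\upsilon(K)-\sigma(K)/2|.\tag{1.2}$$

### Previous results

- The bounds of Batson [Bat] and Golla–Marengon [GM] follow from (1.2), because $\upsilon\ge-m-2V_m$. Feller, Park and Ray [FPR] used (1.2) to show that $\gamma_4$ is unbounded on topologically slice knots.
- Kronheimer–Mrowka [KM2], Ballinger [Bal] and Daemi–Scaduto [DS] found further homomorphisms that bound nonorientable surfaces. Sato [Sat] studies such invariants axiomatically. The invariants of [KM2] come in a family. To my knowledge, however, the homomorphisms satisfying (1.1) were not known to span an infinite-dimensional space.
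- Binns, Kang, Simone and Truöl [BKST] proved involutive bounds such as $\gamma_4\ge\overline\upsilon-\underline\upsilon-2$. These remain bounded on the multiples $mK$ of a knot. Indeed, $\overline\upsilon-\upsilon$ and $\upsilon-\underline\upsilon$ are at most the torsion order of $\mathrm{HFK}'$, which is independent of $m\geq1$ by the Künneth formula.
- Ballinger and Dunkerley [BD] extended (1.1) to certain foams. For surfaces their inequality reduces to (1.1) with $f=\upsilon$.

### New results

Let $\mathrm{Wh}_n$ be the untwisted positive Whitehead double of $T_{2,2n+1}$, for $n\ge1$. It has genus one and is topologically slice.

**Theorem 1.** There are homomorphisms $\upsilon_t:\mathcal C\to\mathbb R$, $t\in[0,1]$, with the following properties.

1. Every $\upsilon_t$ satisfies (1.1).
2. $\upsilon_0=\upsilon$ and $\upsilon_1=\sigma/2$.
3. If $1-t<1/(12n+5)$, then $|\upsilon_t(\mathrm{Wh}_n)+2n(1-t)|\le1-t$.
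4. The $\upsilon_t$ span an infinite-dimensional space, even after restriction to topologically slice knots.

**Corollary 2.**

(a) Every knot satisfies $\gamma_4(K)\ge\sup_t\upsilon_t(K)-\inf_t\upsilon_t(K)$.

(b) The knot $J_n=\mathrm{Wh}_n\#-\mathrm{Wh}_1$ has $\upsilon=\sigma=0$, but for $n\ge3$ and $m\geq 1$,
$$\gamma_4(mJ_n)\ge\frac{2n-4}{12n+5}\,m.$$

(c) There is a subgroup $\mathbb Z^\infty\subset\mathcal C$ of topologically slice knots in which every $J\ne0$ has $\inf_{m\geq1}\gamma_4(mJ)/m>0$.

The main theorem of [OSS] is the case $t=0$, and (1.2) uses only the two endpoints in (a). By (c), any finite collection of rational-valued concordance homomorphisms vanishes on some knot $J$ for which $\gamma_4(mJ)$ grows linearly. So (a) exceeds, by arbitrarily large amounts, the bounds from any such collection together with those of [Bat, GM, BKST].

### Method

We cap a knot exterior with a circle bundle over the Möbius band and apply equivariant Seiberg–Witten theory [Man, BH] to a double cover. Several ideas are borrowed:

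- Closing up a surface and removing its neighbourhood comes from [Bat].
- Using spin$^c$ structures that do not extend over the surface comes from [LRS].
- Extracting homomorphisms with valuations follows $\Upsilon$ and [KM2].
- Our boundary condition is a spectral section [MP]. Spectral sections are used in Seiberg–Witten theory in [SS].

## 2. An additive invariant of $(\mathbb Z/2)^2$-spaces

Let $\mathbb F=\mathbb Z/2$ and $G=\langle\alpha,\tau\rangle\cong(\mathbb Z/2)^2$. Write $R=H^*(BG;\mathbb F)=\mathbb F[u,q]$, where $u,q$ are the characters dual to $\alpha,\tau$.

Fix $t\in[0,1]$ and give $u^iq^j$ the weight $(1-t)i+tj$. The least weight of a monomial defines a valuation $v$ on the fraction field $\mathbb K$ of $R$. Let $\mathcal O$ be its valuation ring. For a real representation $V$, let $v(V)$ be the sum of $v(\chi)$ over its nontrivial irreducible summands $\chi\in\{u,q,u+q\}$.

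For a finite-dimensional complex $(A,\partial)$ of $\mathbb F[G]$-modules, let $A_R=A\otimes R$ with differential
$$d=\partial+u(1+\alpha)+q(1+\tau).$$
Define $A_{\mathcal O}$ and $A_{\mathbb K}$ by extending scalars.

Let $X$ be a pointed finite $G$-CW complex such that $X^G$ is homotopy equivalent to a sphere. Use reduced cellular chains and cochains over $\mathbb F$. Then $C^*(X)_R$ computes Borel cohomology. An orbit $G/H$ of cells contributes $H^*(BH)$, which is killed by every character trivial on $H$. So restriction to $X^G$ is an isomorphism over $\mathbb K$. The map
$$\mathcal O\cong H(C^*(X)_{\mathcal O})/\text{torsion}\longrightarrow H(C^*(X^G)_{\mathcal O})=\mathcal O$$
is therefore multiplication by a nonzero element. Define $\ell_t(X)$ to be its valuation.

Matrices over $\mathcal O$ have Smith normal forms, and $C_*(X)_{\mathcal O}$ is the dual complex. So $\ell_t(X)$ is also the valuation of
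$$\mathcal O=H(C_*(X^G)_{\mathcal O})\longrightarrow H(C_*(X)_{\mathcal O})/\text{torsion}\cong\mathcal O.$$

For a space with only an $\alpha$-action and spherical fixed set, the same construction over $\mathbb F[u]$ gives multiplication by a power of $u$. Denote the exponent by $\ell(X)$.

**Lemma 2.1.**

(a) If a $G$-map $X\to X'$ is a homotopy equivalence on $G$-fixed sets, then $\ell_t(X)\le\ell_t(X')$. Also $\ell_t(S^V)=v(V)$.

(b) $\ell_t(X\wedge X')=\ell_t(X)+\ell_t(X')$.

(c) $\ell_0(X)=\ell(X^\tau)$.

(d) Suppose that $X^\alpha\simeq_G S^V$ and that $u^r$, with $r\ge1$, kills the torsion in $\widetilde H^*_{\langle\alpha\rangle}(X)$. If $t>r(1-t)$, then $\ell_t(X)=(1-t)\ell(X)+v(V)$.

*Proof.* (a) Use naturality and the Thom isomorphism.

(b) The Alexander–Whitney formula
$$(xu^iq^j)\cup(yu^kq^l)=(x\otimes\alpha^i\tau^jy)\,u^{i+k}q^{j+l}$$
defines a natural product $A_R\times B_R\to(A\otimes B)_R$ satisfying the Leibniz rule. It is bilinear over $\mathbb F[u^2,q^2]$. Every element of $\mathbb K$ can be written with a square denominator, so the product extends to $A_{\mathbb K}\times B_{\mathbb K}$. It adds weights of monomials, so it preserves the $\mathcal O$-lattices. For trivial actions it is the ordinary $\mathbb K$-bilinear product.

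Multiplying cocycles and restricting to the fixed set gives "$\le$". For "$\ge$", let $\xi,\xi'$ be the fundamental cycles of the fixed sets. There are $\mathcal O$-cycles homologous over $\mathbb K$ to $\xi/f$ and $\xi'/f'$, where $v(f)=\ell_t(X)$ and $v(f')=\ell_t(X')$. Their product is an $\mathcal O$-cycle homologous to $(\xi\otimes\xi')/ff'$.

(c) At $t=0$, both $q$ and $u+q$ are units in $\mathcal O$. So the cells outside $X^\tau$ contribute nothing.

(d) At $q=0$ the complex has a homogeneous $\mathbb F[u]$-basis $z,a_i,b_i$ with $dz=0$ and $da_i=u^{r_i}b_i$, where $0\le r_i\le r$. The block of the full differential from $\langle a_i\rangle$ to $\langle b_i\rangle$ is $\operatorname{diag}(u^{r_i})(1+E)$. The entries of $E$ lie in $qu^{-r}\mathbb F[u]$, so they have positive valuation.

Inverting this block gives a homogeneous element $z'=z+\sum c_ia_i$ such that $dz'$ has no $b_i$-components. The $c_i$ lie in $\mathcal O$ and vanish at $q=0$. The homology over $\mathbb K$ has rank one, so the image of $d$ projects injectively to $\langle b_i\rangle$. Hence $dz'=0$.

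The transposed argument gives a closed $\mathcal O$-valued functional $z^*+\sum c_i'b_i^*$. It takes the value $1$ on $z'$. Thus $z'$ generates the homology modulo torsion.

The Borel cohomology of $X^\alpha$ is free on its Thom class $\Theta$. So $z'$ restricts to $f\Theta$, where $f$ is homogeneous and $f|_{q=0}=u^{\ell(X)}$. Thus $f=u^{\ell(X)}g(q/u)$ for a rational function $g$ with $g(0)=1$. Since $v(q/u)>0$, we get $v(f)=(1-t)\ell(X)$. Restricting $\Theta$ to $X^G$ adds $v(V)$. ∎

## 3. Seiberg–Witten theory of double covers

### 3.1. The invariant $d_t$

Let $Y$ be a closed connected oriented Riemannian 3-manifold with an ordered pair of distinct spin structures $(\mathfrak s_0,\mathfrak s_1)$. Their difference defines a double cover $\widetilde Y$, on which both pull back to the same spin structure $\tilde{\mathfrak s}$. The spinors on $\widetilde Y$ are the direct sum of the spinors of $\mathfrak s_1$ and of $\mathfrak s_0$.

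Let $\tau$ act as the deck transformation, lifted so as to fix the $\mathfrak s_1$-spinors. Let $\alpha$ act as the constant gauge transformation $-1$. Then $G$ acts by $u$ on $\mathfrak s_1$-spinors, by $u+q$ on $\mathfrak s_0$-spinors, and by $q$ on anti-invariant forms.

Suppose $b_1(\widetilde Y)=0$. In the Coulomb slice of $\widetilde Y$, let $V^\Lambda$ and $V^-$ be the sums of the eigenspaces of $*d\oplus D$ with eigenvalues in $[-\Lambda,\Lambda]$ and $[-\Lambda,0]$. For large $\Lambda$, let $I=I(Y)$ be the $G$-equivariant Conley index of the approximate Seiberg–Witten flow on $V^\Lambda$.

Write $\kappa(Y,\mathfrak s)$ for Manolescu's correction term. It equals $\operatorname{ind}_{\mathbb C}D^+-(c_1^2-\sigma)/8$ on any spin$^c$ filling, where boundary values are required to lie in the positive spectral subspace. We use the following standard facts [Man, BH].

- $I$ has the homotopy type of a finite $G$-complex. Increasing $\Lambda$ suspends it by the new negative eigenspaces.
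- $I^\alpha\simeq S^{(V^-)^\alpha}$, and $I^\tau$ is the Conley index for $(Y,\mathfrak s_1)$. For positive scalar curvature, $I\simeq S^{V^-}$.
- There is a duality $G$-map $I(Y)\wedge I(-Y)\to S^{V^\Lambda}$, which is an equivalence on $G$-fixed sets. Also $\kappa(Y,\mathfrak s)+\kappa(-Y,\mathfrak s)=-\dim_{\mathbb C}\ker D$.

We also use the graded identification of $S^1$-equivariant Seiberg–Witten Floer homology with $HF^+$ over $\mathbb F$; see [LM] and the references there. By Leray–Hirsch, $H^*_{\langle\alpha\rangle}=H^*_{S^1}\otimes_{\mathbb F[U]}\mathbb F[u]$ with $U=u^2$. In particular, the Heegaard Floer correction term is
$$d(\widetilde Y,\tilde{\mathfrak s})=\ell(I)-\dim_{\mathbb R}V^-_{\rm spinor}-2\kappa(\widetilde Y,\tilde{\mathfrak s}).$$

**Definition.**
$$d_t(Y)=\ell_t(I)-v(V^-)-2\kappa(Y,\mathfrak s_1)\,v(u)-2\kappa(Y,\mathfrak s_0)\,v(u+q).$$

By Lemma 2.1 this is independent of $\Lambda$. The same lemma gives $d_t(Y)+d_t(-Y)\le0$ and
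$$d_0(Y)=d(Y,\mathfrak s_1),\qquad d_1(Y)=0.\tag{3.1}$$
For positive scalar curvature,
$$d_t(Y)=d(Y,\mathfrak s_1)\,v(u)+d(Y,\mathfrak s_0)\,v(u+q).\tag{3.2}$$

Let $\rho(Y)$ be the signature defect of the double cover. Thus $\rho(\partial X)=\sigma(\widetilde X)-2\sigma(X)$ whenever the cover extends over $X$. The Atiyah–Patodi–Singer theorem gives
$$\kappa(\widetilde Y,\tilde{\mathfrak s})-\kappa(Y,\mathfrak s_0)-\kappa(Y,\mathfrak s_1)=\rho(Y)/8,$$
because the Dirac terms cancel. Suppose $U^r$, with $r\ge1$, kills $HF_{\rm red}(\widetilde Y)$. Then Lemma 2.1(d) gives
$$d_t(Y)=(1-t)\big(d(\widetilde Y,\tilde{\mathfrak s})+\rho(Y)/4\big)\qquad\text{for }t>2r(1-t).\tag{3.3}$$

### 3.2. One circle bundle

We need to allow one boundary component with $b_1>0$. Let $\Gamma$ be the genus two curve $y^2=x^6+1$, with hyperelliptic involution $\iota$. The involution $\gamma(x,y)=(\bar x,-\bar y)$ is free, and $\Gamma/\gamma=\#^3\mathbb{RP}^2$. The set $\{p:\gamma p=\iota p\}$ is the real locus of $\Gamma$, a single circle. Put
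$$Q=(\Gamma\times S^1)\big/\big((p,z)\sim(\gamma p,\bar z)\big),$$
with a locally product metric and either orientation. This is the circle bundle over $\#^3\mathbb{RP}^2$ with orientable total space and Euler number zero.

Call a spin structure on a circle bundle *even* if it extends over a disk filling the fibre, and *odd* otherwise. Use the same terms for exteriors of knots and surfaces, with the meridian as fibre.

Two odd spin structures on $Q$ differ by an element of $H^1(\Gamma/\gamma;\mathbb F)$. They induce the same spin$^c$ structure exactly when this element vanishes on the torsion class of $H_1(\Gamma/\gamma;\mathbb Z)$. So the odd spin structures fall into two *classes*.

Let $\mathbb T=H^1(Q;i\mathbb R)/2\pi iH^1(Q;\mathbb Z)$, a 2-torus. Let $D_\theta$ be the Dirac operator twisted by a harmonic form $\theta$.

**Lemma 3.1.**

(i) On any finite cover of $Q$, with any spin structure, every solution of the unperturbed Seiberg–Witten equations is reducible.

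(ii) For an even spin structure on $Q$, every $D_\theta$ is invertible. For an odd one, the eigenvalues can be numbered in order as continuous functions $\lambda_j:\mathbb T\to\mathbb R$ so that $\lambda_{-1}<0<\lambda_1$ everywhere.

*Proof.* (i) Pass to a product cover $\Gamma'\times S^1$ and pull back to the Kähler surface $\Gamma'\times T^2$. The determinant line has degree zero, so the spinor vanishes by Witten's description of the equations on Kähler surfaces [Wit].

(ii) On $\Gamma\times S^1$, the operator $D_\theta^2$ is the sum of the squares of the Dirac operators of the factors. This settles the even case.

In the odd case the kernel on $\Gamma\times S^1$ is
$$H^0(L_\theta)\oplus\overline{H^0(K_\Gamma\otimes L_\theta^{-1})},$$
where $L_\theta$ is a theta characteristic twisted by $\theta$, and has degree one. The deck transformation reverses the fibre, so it exchanges the two summands. Hence $\dim\ker D_\theta=h^0(L_\theta)\le1$. If the kernel is nonzero, then $L_\theta=\mathcal O_\Gamma(p)$. The sections in the two summands vanish at $p$ and $\iota p$ respectively, so $\gamma p=\iota p$.

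The map $\theta\mapsto L_\theta$ embeds $\mathbb T$ in $\operatorname{Pic}^1(\Gamma)$. Indeed, the only nontrivial character of $\pi_1(\Gamma/\gamma)$ that is trivial on $\pi_1\Gamma$ is nontrivial on the torsion class, and so does not lie in $\mathbb T$.

Twisting by $\theta$ commutes with the antiholomorphic involution $L\mapsto K_\Gamma\otimes(\overline{\gamma^*L})^{-1}$. The fixed set of this involution is a closed surface containing the circle $\{\mathcal O_\Gamma(p):\gamma p=\iota p\}$. If the image of $\mathbb T$ meets this circle, then it is a component of the fixed set, and so contains the whole circle. Thus the locus in $\mathbb T$ where $D_\theta$ has kernel is connected or empty.

Since $c_1$ is torsion, spectral flow around loops vanishes, so the eigenvalues can be numbered continuously. The zero eigenvalue is simple, so its number is constant along the kernel locus. Call it $\lambda_0$. Then no other eigenvalue ever vanishes. If the locus is empty, let $\lambda_0$ be the first positive eigenvalue. ∎

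We now choose a smooth family of subspaces $P_\theta$ over $\mathbb T$, contained in the positive spectral subspaces, such that for some $\epsilon>0$,
$$\langle\varphi,D_\theta\varphi\rangle\ge\epsilon\|\varphi\|_{L^2}^2\qquad(\varphi\in P_\theta).\tag{3.4}$$
In the even case take the whole positive subspace.

In the odd case, choose a regular value $\epsilon>0$ of $\lambda_0$ with $\lambda_1>2\epsilon$ everywhere. Where $\lambda_0\le\epsilon$, let $P_\theta$ be the span of the eigenspaces with $j\ge1$. Near the circles $\lambda_0^{-1}(\epsilon)$, the complex $\lambda_0$-eigenline has a unit section. By general position this extends over $\{\lambda_0\ge\epsilon\}$ to a family $\psi_\theta$ of smooth unit spinors in the positive subspace. On this region let $P_\theta$ be the orthogonal complement of $\psi_\theta$ in the positive subspace.

Define $\nu(Q,\mathfrak s)$ in the same way as $\kappa$, using the boundary condition $P_\theta$. By homotopy invariance of the index it is independent of $\theta$, so it depends only on the spin$^c$ structure. On $-Q$ use the numbering $-\lambda_{-j}$. In the odd case the two boundary conditions together omit exactly one dimension. Hence
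$$\nu(Q,\mathfrak s)+\nu(-Q,\mathfrak s)=\begin{cases}0&\mathfrak s\text{ even},\\-1&\mathfrak s\text{ odd}.\end{cases}\tag{3.5}$$

### 3.3. The cobordism inequality

**Proposition 3.2.** Let $X$ be a compact connected oriented 4-manifold with $b_1(X)=b^+(X)=b^-(X)=0$. Let $Y_i$ denote rational homology spheres. In (a) and (b), suppose that $X$ has spin structures $\mathfrak s_0,\mathfrak s_1$, distinct on each boundary component, with $b_1(\widetilde X)=b_1(\widetilde Y_i)=0$.

(a) If $\partial X=\bigsqcup Y_i$, then $\sum d_t(Y_i)\ge-t\,b^+(\widetilde X)$.

(b) If $\partial X=Q\sqcup\bigsqcup Y_i$, with $\mathfrak s_0$ even and $\mathfrak s_1$ odd on $Q$, then
$$\sum d_t(Y_i)\ge-t\,b^+(\widetilde X)+2\nu(Q,\mathfrak s_1)\,v(u)+2\nu(Q,\mathfrak s_0)\,v(u+q).$$

(c) If $\partial X=Q\sqcup\bigsqcup Y_i$ and $\mathfrak s$ is a spin structure on $X$, then $\sum d(Y_i,\mathfrak s)\ge2\nu(Q,\mathfrak s)$.

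*Proof.* We prove (b). Part (a) is the same argument without $Q$. Part (c) is the same argument without passing to a cover.

Put $X_T=\widetilde X\cup([0,T]\times\widetilde Q)$ and $\widetilde Y=\bigsqcup\widetilde Y_i$. Use an invariant metric that is cylindrical near the boundary and on the neck.

We work with $L^2_5$ configurations $x=(a,\phi)$ in Khandhawit's double Coulomb slice. This means that $a$ and its restriction to the boundary are coclosed, and that $*a$ has integral zero on each boundary component. Such forms are a complement to the exact forms [Kha, §2]. Comparison with the Coulomb–Neumann complement shows that, modulo the closed forms in the slice,
$$\|a\|_{L^2_{j+1}}\le C\|da\|_{L^2_j}.\tag{3.6}$$

Write the restriction of $x$ to $\{T\}\times\widetilde Q$ as $(\theta+b,\varphi)$, with $\theta$ harmonic and $b$ coexact. Since $b_1(\widetilde Q)=2=b_1(Q)$, the form $\theta$ is pulled back from $Q$. Let $P_\theta$ now denote the sum of the subspaces chosen for $\mathfrak s_0$ and $\mathfrak s_1$. Impose the conditions
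$$\Pi^-b=0,\qquad\varphi\in P_\theta,\qquad\sup|\varphi|\le\delta,\tag{3.7}$$
where $\Pi^-$ is the negative spectral projection of $*d$.

The Chern–Simons–Dirac functional at this boundary is
$$\mathcal L=\tfrac12\langle b,*db\rangle+\tfrac12\langle\varphi,D_\theta\varphi\rangle+\tfrac12\langle\varphi,b\cdot\varphi\rangle.$$
The last term has absolute value at most $\delta\|b\|_{L^2}\|\varphi\|_{L^2}$. By (3.4) we can therefore fix $\delta,c>0$, independent of $T$, so that (3.7) implies
$$\mathcal L\ge c\big(\|b\|_{L^2}^2+\|\varphi\|_{L^2}^2\big).\tag{3.8}$$

Call $(x,y)$ *admissible* if $x$ is a solution satisfying (3.7) and $y$ is a bounded forward trajectory on $\widetilde Y$ starting at $x|_{\widetilde Y}$.

**Claim.** For large $T$ there is $R_0$ such that every admissible pair has $\sup|\varphi|<\delta$, $\|x\|_{L^2_5}<R_0$ and $\sup_s\|y(s)\|_{L^2_{9/2}}<R_0$.

*Step 1: interior bounds.* Up to gauge, $(x,y)$ is a solution on $X_T\cup([0,\infty)\times\widetilde Y)$. Along the infinite end, $\mathcal L$ decreases to a critical value, so it has a uniform lower bound. Along the neck it decreases to a nonnegative value, by (3.8).

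The energy on $\widetilde X$ is $-2$ times the sum of the boundary values of $\mathcal L$, and it is bounded below [KM1, §4.5]. So those boundary values are also bounded above. Hence the energy on $\widetilde X$, and the total drop of $\mathcal L$ along the end and the neck, are bounded independently of $T$.

By the compactness theorem [KM1, Theorem 5.1.1], the solutions have uniform local $C^\infty$ bounds, up to gauge, outside $[T-1,T]\times\widetilde Q$.

*Step 2: boundary bounds.* Let $Z=[T-2,T]\times\widetilde Q$. On $\partial Z$, the function $|\phi|$ is bounded by Step 1 and (3.7). The Weitzenböck formula and the maximum principle then bound it on $Z$.

Put $x|_Z$ in double Coulomb gauge on $Z$. The required gauge transformation is constant on $\{T\}\times\widetilde Q$. Then use a harmonic gauge transformation pulled back from $Q$ to move $\theta$ into a fixed compact set. Both operations preserve (3.7). The energy bound and (3.6) now bound $x$ in $L^2_1(Z)$.

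The first two conditions in (3.7), together with the double Coulomb conditions, are elliptic boundary conditions for $(d^*+d^+)\oplus D^+$ [Kha, §3]. The estimates are uniform for $\theta$ in a compact set. The conditions are preserved by cutoff functions $\beta$ of the neck coordinate that equal $1$ near $T$. So we can bootstrap on shrinking collars.

The term $(\phi\phi^*)_0$ is bounded in $L^2_1$, so $a$ is bounded in $L^2_2$. The Dirac equation then gives
$$\|\beta\phi\|_{L^2_2}\le C\big(1+\|a\|_{L^8}\|\nabla(\beta\phi)\|_{L^{8/3}}\big).$$
The inclusion $L^2_2\subset L^{8/3}_1$ is compact, so interpolation absorbs the last term into the left side. Thus $\phi$ is bounded in the algebra $L^2_2\cap L^\infty$. This bounds $a$, and then $\phi$, in $L^2_3$. Sobolev multiplication now gives an $L^2_5$ bound on a collar, independent of $T$.

*Step 3: stretching.* Consider admissible pairs with $T\to\infty$. On some unit subcylinder of the neck, the drop of $\mathcal L$ tends to zero. A subsequence converges there, up to gauge, to a constant trajectory. By Lemma 3.1(i) the limit is reducible, so it has $\mathcal L=0$.

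By monotonicity, the value of $\mathcal L$ at time $T$ is at most $o(1)$. So $\|\varphi\|_{L^2}\to0$ by (3.8). Step 2 improves this to $\sup|\varphi|\to0$.

Fix $T$ so large that $\sup|\varphi|<\delta$ for all admissible pairs. Steps 1 and 2 bound the curvature and the covariant derivatives of the spinor. Since $b_1(X_T)=b_1(\widetilde Y)=0$, estimate (3.6) and its three-dimensional analogue bound $x$ and $y$. This proves the Claim.

*Step 4: finite-dimensional approximation.* Let $\pi_\theta$ be the orthogonal projection onto $P_\theta^\perp$. These projections form a smooth family of pseudodifferential operators with a common principal symbol. So their $\theta$-derivatives have order $-1$.

Solve $\dot g=[\dot\pi,\pi]g$ along rays in $H^1(Q;i\mathbb R)$, with $g_0=1$. This gives $G$-equivariant operators $g_\theta$ such that $\pi_\theta=g_\theta\pi_0g_\theta^{-1}$ and $g_\theta^{-1}-1$ gains one derivative. Therefore
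$$\mathcal F(x)=\big(SW(x),\ \Pi^-b,\ \pi_0g_\theta^{-1}\varphi\big)$$
is the sum of a linear map $L$ and a continuous compact map. Its zeros are the solutions satisfying the first two conditions of (3.7).

Let $r_Y$ be restriction to $\widetilde Y$. By [Kha, §3], the operator $L\oplus\Pi^{\le0}r_Y$ is Fredholm. Its part on forms has index $-b^+(\widetilde X)$, because $\theta$ is left free. This part is injective: Stokes' theorem shows that an element of the kernel is closed, and $b_1(\widetilde X)=0$. The same argument on $X$ shows that the part on invariant forms is an isomorphism. Since $\sigma(X)=0$, the equivariant index is
$$k_1\mathbb C_u+k_0\mathbb C_{u+q}-b^+(\widetilde X)\,\mathbb R_q,\qquad k_j=\nu(Q,\mathfrak s_j)+\sum_i\kappa(Y_i,\mathfrak s_j).\tag{3.9}$$

We run the relative Bauer–Furuta construction [Man, §9], [Kha, §4] on
$$\mathcal B=\{x:\|x\|_{L^2_5}\le R_0,\ \sup|\varphi|\le\delta\},$$
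which is the unit ball of an equivalent invariant norm. Choose invariant finite-dimensional subspaces $U_k$ exhausting the target of $\mathcal F$, and cutoffs $\Lambda_k\to\infty$. Put
$$W_k=(L\oplus\Pi^{\le\Lambda_k}r_Y)^{-1}(U_k\oplus V^{\Lambda_k}).$$

Suppose that $x_k\in\mathcal B\cap W_k$, that $\operatorname{pr}_{U_k}\mathcal F(x_k)\to0$, and that the approximate forward trajectories on $\widetilde Y$ stay in a fixed large ball. The convergence lemma in the cited sections concerns only these trajectories. It says that a subsequence converges to a true trajectory and that the nonpositive parts $\Pi^{\le0}r_Yx_k$ of the initial values converge in norm. Since $\mathcal F-L$ is compact, we may assume that $Lx_k$ converges too. By the Fredholm property, a subsequence of $x_k$ converges in norm, and the limit is admissible.

By the Claim, for large $k$ such $x_k$ avoid $\partial\mathcal B$, and their trajectories avoid the boundary of the large ball. These are the hypotheses of the index pair theorem used in [Man, §9]. It gives a $G$-map
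$$S^{W_k}=(\mathcal B\cap W_k)/\partial\longrightarrow S^{U_k}\wedge\bigwedge_iI(Y_i).$$
On $G$-fixed sets the equations and flows are linear. There the map is induced by the isomorphism on invariant forms, so it is a homotopy equivalence.

The virtual representation $W_k-U_k-V^-$ is the index (3.9). Lemma 2.1(a) and (b) now give the inequality. ∎

Apply (a) to $Y\times[0,1]$ with different metrics at the two ends, and combine it with $d_t(Y)+d_t(-Y)\le0$. It follows that $d_t$ is independent of the metric and that $d_t(-Y)=-d_t(Y)$.

## 4. Möbius caps

Let $\mathbf D$ be the disk bundle over the Möbius band with orientable total space, and let $N$ be its circle bundle. For a knot $K$ in an integral homology sphere and an even integer $p$, define
$$Y(K,p)=E(K)\cup N.$$
Here $E(K)$ is the exterior, the fibre is glued to the meridian $\mu$, and the boundary of a section is glued to the $p$-framed longitude. This manifold does not depend on the orientation of $K$, and $-Y(K,p)=Y(-K,-p)$.

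The group $H_1(Y(K,p))=(\mathbb Z/2)^2$ is generated by $\mu$ and the core of the Möbius band. So there are two even and two odd spin structures. A *marking* is a pair $(\mathfrak s_0,\mathfrak s_1)$ with $\mathfrak s_0$ even and $\mathfrak s_1$ odd.

The double cover given by a marking is the exterior of the lifted knot in the branched double cover, together with a copy of $N$. It is a rational homology sphere. So $d_t(Y(K,p))$ is defined for every marking.

**Capping a surface.** Let $F$ be a properly embedded surface in a compact oriented 4-manifold $W$ with $b_1(W)=0$. Suppose its boundary consists of framed knots $(K_i,p_i)$ in distinct components of $\partial W$. Attach a copy of $\mathbf D$ along each knot. This does not change the rational homology of $W$, and it closes $F$ to a nonorientable surface $\widehat F$. Let $X$ be the exterior of $\widehat F$. It has the following properties.

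- $\partial X$ consists of the $Y(K_i,p_i)$, the unused components of $\partial W$, and a circle bundle over $\widehat F$.
- $b^\pm(X)\le b^\pm(W)$. Also $b_1(X)=0$, because the meridian is torsion.
- $X$ is the union of the exterior $E(F)$ and copies of $N\times[0,1]$. So a spin structure on $E(F)$ can be extended over the caps independently.
- A double cover of $X$ that is nontrivial on the meridian arises by the same construction from a branched double cover of $W$.

If $\widehat F=\#^3\mathbb{RP}^2$ and the framings extend over $F$, then the circle bundle is $Q$. In that case, changing an odd spin structure on one cap switches its class on $Q$. This is because the torsion class of $\widehat F$ is the sum of the cores of the caps, modulo two.

Write $O$ for the unknot. The manifolds $Y(O,p)$ are circle bundles over $\mathbb{RP}^2$ and admit positive scalar curvature. Their even spin structures extend over the rational ball $B^4\cup\mathbf D$, so they have $d=0$. By (3.2),
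$$d_t(Y(O,p))=(1-t)\,d(Y(O,p),\mathfrak s_1).\tag{4.1}$$
The manifold $Y(O,0)=\mathbb{RP}^3\#\mathbb{RP}^3$ has correction terms $0,0,\pm\frac12$. Its odd spin structures therefore have $d=\pm\frac12$.

**Lemma 4.1.** For either orientation of $Q$, even spin structures have $\nu=0$. One odd class has $2\nu=-\frac12$, and the other has $2\nu=-\frac32$.

*Proof.* Cap the standard pair of pants bounded by three $0$-framed unknots in the thrice-punctured $S^4$. Proposition 3.2(c), applied with both orientations, gives
$$2\nu(Q,\mathfrak s)\le\sum_{i=1}^3d(Y_i,\mathfrak s)\le-2\nu(-Q,\mathfrak s).$$
In the even case the sum is zero, and (3.5) gives $\nu=0$.

In the odd case the interval has length $2$, by (3.5). The sign choices $(+,+,+)$ and $(+,-,-)$ give the same class on $Q$, with sums $\frac32$ and $-\frac12$. So this class has $2\nu=-\frac12$. The opposite choices give $2\nu=-\frac32$ for the other class. ∎

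**Proposition 4.2.** There is a homomorphism $\Phi_t:\mathcal C\oplus2\mathbb Z\to\mathbb R$ such that, for every marking,
$$|\Phi_t(K,p)-d_t(Y(K,p))|\le\frac{1-t}2.\tag{4.2}$$

*Proof.* Taking extrema over markings, put
$$A(K,p)=\max d_t(Y(K,p))-\tfrac{1-t}2,\qquad B(K,p)=\min d_t(Y(K,p))+\tfrac{1-t}2.$$
Then $B(x)=-A(-x)$ and $B\le A+1-t$. Also $A(O,0)=0$, by (4.1).

Suppose $K$ is concordant to $K_1\#K_2$ and $p=p_1+p_2$. There is a pair of pants in the thrice-punctured $S^4$ with boundary $-K_1$, $-K_2$ and $K$. Its branched double cover has $b_1=b_2=0$, just as for a slice disk. Capping gives
$$\partial X=-Y(K_1,p_1)\sqcup-Y(K_2,p_2)\sqcup Y(K,p)\sqcup Q.$$

Given markings on the first two components, choose the third marking so that $2\nu(Q,\mathfrak s_1)=-\frac12$. Proposition 3.2(b) gives
$$d_t(Y(K,p))\ge d_t(Y(K_1,p_1))+d_t(Y(K_2,p_2))-\tfrac{1-t}2.$$
Hence $A(K,p)\ge A(K_1,p_1)+A(K_2,p_2)$.

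Taking $(K_2,p_2)=(O,0)$ shows that $A$ is a concordance invariant. So $A$ is superadditive on $\mathcal C\oplus2\mathbb Z$, and $B$ is subadditive. From $A(x)+A(-x)\le A(0)=0$ we get $A\le B$. By Fekete's lemma,
$$\Phi_t(x)=\lim_{m\to\infty}\frac{A(mx)}m=\lim_{m\to\infty}\frac{B(mx)}m$$
exists and lies between $A(x)$ and $B(x)$, which gives (4.2). It is both superadditive and subadditive, so it is a homomorphism. ∎

**Definition.**
$$\upsilon_t(K)=\Phi_t(K,0)+t\,\frac{\sigma(K)}2.$$

By (3.1), $\upsilon_1=\sigma/2$.

## 5. Proof of Theorem 1, parts 1 and 2

**Lemma 5.1.** If $K$ bounds a Möbius band in $B^4$ with Euler number $e$, then
$$\Big|\Phi_t(K,-e)+t\Big(\frac{\sigma(K)}2-\frac e4\Big)\Big|\le\frac12.$$

*Proof.* The exterior $X$ of the band is a rational ball with boundary $Y(K,-e)$. Its two spin structures give a marking.

The branched double cover of $B^4$ has $b_1=0$, $b_2=1$ and signature $s=\sigma(K)-e/2$ [GL]. So $b_1(\widetilde X)=0$ and $b^\pm(\widetilde X)\le(1\pm s)/2$. Proposition 3.2(a), applied with both orientations, gives
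$$|d_t(Y(K,-e))+ts/2|\le t/2.$$
Combine this with (4.2). ∎

Recall that $d(S^3_1(K))=-2V_0(K)$.

**Lemma 5.2.** There is a constant $C$ such that $\upsilon_0(K)\ge-2V_0(K)-C$ for all knots $K$.

*Proof.* Let $W$ be the $(+1)$-surgery cobordism with its orientation reversed. It is negative definite, with boundary $S^3\sqcup-S^3_1(K)$. The knot $K$ bounds the core disk. The exterior of this disk is $S^3_1(K)\times[0,1]$. Its spin structure is odd, since $W$ is not spin.

Cap with framing zero. The result is spin, has $b_1=b^+=0$, and has boundary $Y(K,0)\sqcup-S^3_1(K)\sqcup P$. Here $P$ is a circle bundle over $\mathbb{RP}^2$ that does not depend on $K$. The inequality for negative definite fillings [OS1, Theorem 9.6] gives
$$d(Y(K,0),\mathfrak s_1)+2V_0(K)+d(P,\mathfrak s_1)\ge0.$$
Now use (3.1) and (4.2). ∎

**Lemma 5.3.** $\Phi_t(O,p)=(1-t)p/4$.

*Proof.* We have $Y(O,2)=\pm S^3/Q_8$, where $Q_8$ is the quaternion group. Its correction terms are $0,0,0,\varepsilon$, with $\varepsilon=\pm1$. So its odd spin structures have $d=0$ and $d=\varepsilon$. Then (4.1) and (4.2) force $\Phi_t(O,2)=\varepsilon(1-t)/2$.

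The knot $-T_{2,2k+1}$ has $V_0=0$ and bounds a Möbius band with $e=4k+2$. Lemma 5.1 gives $\upsilon_0(-T_{2,2k+1})=\varepsilon k+O(1)$. By Lemma 5.2 this is bounded below as $k\to\infty$. So $\varepsilon=1$. ∎

**Proof of part 1.** Lemmas 5.1 and 5.3 give $|\upsilon_t(K)-e/4|\le\frac12$ for a Möbius band.

A nonorientable saddle from $K_0$ to $K_1$ gives a Möbius band bounded by $-K_0\#K_1$, with the same Euler number. So (1.1) holds for one such saddle.

We use Kamada's normal form [Kam], as stated in [OSS, §4]. After changing the end knots by concordances, a nonorientable cobordism $F$ can be replaced by a sequence of $b(F)$ nonorientable saddles with total Euler number $e(F)$. Adding the inequalities for these saddles proves (1.1).

If $F$ is orientable, apply this to its connected sums with projective planes of Euler numbers $2$ and $-2$. The two inequalities together give (1.1) for $F$. ∎

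**Lemma 5.4.** For each $K$ and all sufficiently large $k$,
$$V_0(K\#T_{2,2k+1})\le\Big\lceil\frac{k-\upsilon(K)}2\Big\rceil.$$

*Proof.* Call the right side $c$. We must represent the generator of $H_0(CFK^\infty(K\#T_{2,2k+1}))$ in the region $\{i\le c,\ j\le c\}$.

By [Liv], the generator of $H_0(CFK^\infty(K))$ has a representative $z$ in $\{i+j\le-\upsilon(K)\}$. The complex of $T_{2,2k+1}$ contains generating cycles $x_l$ at $(l,k-l)$, for $0\le l\le k$. It also contains elements $y_l$ at $(l+1,k-l)$, for $0\le l<k$, with $\partial y_l=x_l+x_{l+1}$.

For large $k$ we can write $z=\sum_{l=0}^kz_l$, where $z_l$ has $i=c-l$. Then $z_l$ has $j\le c-k+l$. Put $Z_l=z_0+\dots+z_l$. The chain $\partial Z_l=\partial(z+Z_l)$ lies in $\{i\le c-l-1,\ j\le c-k+l\}$. Hence the generating cycle
$$z\otimes x_k+\partial\sum_{l<k}Z_l\otimes y_l=\sum_lz_l\otimes x_l+\sum_{l<k}\partial Z_l\otimes y_l$$
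lies in the required region. ∎

**Proof of part 2.** Part 1, applied to the standard Möbius band, gives $\upsilon_0(T_{2,2k+1})\le-k$. For large $k$, Lemmas 5.2 and 5.4 then give
$$\upsilon_0(K)-k\ge\upsilon_0(K\#T_{2,2k+1})\ge\upsilon(K)-k-1-C.$$
So the homomorphism $\upsilon_0-\upsilon$ is bounded below, and hence is zero. We have already seen that $\upsilon_1=\sigma/2$. ∎

## 6. Whitehead doubles

Let $K=\mathrm{Wh}_n$. Let $\Sigma$ be its branched double cover, and let $\widetilde K\subset\Sigma$ be the lifted knot, which bounds a genus one surface. Manolescu and Owens [MO, Theorem 1.5 and §6] show that
$$\Sigma=S^3_{1/2}(T_{2,2n+1}\#T_{2,2n+1}),\qquad d(\Sigma)=-2n.$$

Put $Y=Y(K,0)$. For every marking, $\widetilde Y=Y(\widetilde K,0)$ and $\tilde{\mathfrak s}$ is odd. Changing both members of the marking keeps the cover and switches $\tilde{\mathfrak s}$. So both odd spin structures on $\widetilde Y$ occur.

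**Lemma 6.1.**

(i) $\rho(Y)=0$.

(ii) Some odd spin structure on $\widetilde Y$ has $d\ge-2n-\frac12$, and some has $d\le-2n+\frac12$.

(iii) $U^{6n+2}$ kills $HF_{\rm red}(\widetilde Y)$.

*Proof.* (i) Cap a genus one Seifert surface pushed into $B^4$. This gives $\partial X=Y\sqcup Q$. By Novikov additivity, $\sigma(X)=0$ and $\sigma(\widetilde X)=\sigma(K)=0$. Reflection in the fibres reverses the orientation of $Q$ and acts trivially on $H^1(Q;\mathbb F)$. So $\rho(Q)=0$, and therefore $\rho(Y)=0$.

(ii) Cap a genus one Seifert surface for $\widetilde K$ pushed into $\Sigma\times[0,1]$. The boundary is $-\Sigma\sqcup\widetilde Y\sqcup Q$. Both odd spin structures on $\widetilde Y$ extend, and they give the two classes on $Q$. Apply Proposition 3.2(c) and Lemma 4.1 with each orientation.

(iii) Gainullin [Gai, Theorem 3] proves that $U^{g(J)+\lceil g_4(J)/2\rceil}$ kills the reduced Floer homology of every surgery on a knot $J\subset S^3$. So $U^{3n}$ kills $HF_{\rm red}(\Sigma)$.

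Since $\widetilde K$ has genus at most one, the large surgery formula [OS2] applies to $(+2)$-surgery. It identifies $HF^-$ of this surgery with $H(A_0^-)\oplus H(B^-)$, where $B^-=CF^-(\Sigma)$ and, in a reduced model, $UB^-\subset A_0^-\subset B^-$. So $U^{3n+1}$ kills the torsion for $(+2)$-surgery. Reversing orientation gives the same bound for $(-2)$-surgery.

We have $\mathbf D=S^1\times B^3$. The boundary of the Möbius band is the closure of the 2-braid $\sigma_1$, and the band induces the framing $2$ on it. Hence $\widetilde Y$ is obtained by $2$-surgery on the connected sum of $\widetilde K$ with this closed braid, together with $0$-surgery on the braid axis.

Changing the coefficient on the axis to $\infty$ or $1$ gives $(+2)$-surgery or $(-2)$-surgery on $\widetilde K$, respectively. These three manifolds form a surgery exact triangle for $HF^-$ over $\mathbb F[[U]]$.

The ranks are $4$ for $\widetilde Y$ and $2$ for each surgery. So the map between the two surgeries has torsion image. By exactness, the torsion for $\widetilde Y$ is an extension of a submodule of one torsion module by a quotient of the other. It is therefore killed by $U^{2(3n+1)}$. ∎

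**Proof of Theorem 1, part 3.** The hypothesis says that $t>2(6n+2)(1-t)$. By (3.3) and Lemma 6.1(i) and (iii),
$$d_t(Y)=(1-t)\,d(\widetilde Y,\tilde{\mathfrak s}).$$
Also $\upsilon_t(K)=\Phi_t(K,0)$, since $\sigma(K)=0$. Applying (4.2) to the two markings from Lemma 6.1(ii) gives
$$(1-t)(-2n-1)\le\upsilon_t(K)\le(1-t)(-2n+1).\qquad∎$$

**Proof of Theorem 1, part 4.** Put $f_n(t)=\upsilon_t(\mathrm{Wh}_n)$. Part 1 gives $\sup_t|f_n(t)|\le1$. By part 3, the seminorm
$$\|f\|'=\limsup_{t\to1^-}\frac{|f(t)|}{1-t}$$
is finite on the span of the $f_n$, and $\|f_n\|'\ge2n-1$.

On a finite-dimensional space, every seminorm is bounded by a multiple of any given norm. So the span of the $f_n$ is infinite-dimensional. The matrix $(\upsilon_t(\mathrm{Wh}_n))_{t,n}$ therefore has infinite rank. ∎

**Proof of Corollary 2.** If $K$ bounds $F\subset B^4$, then part 1 places every $\upsilon_t(K)$ in the interval of length $b_1(F)$ centred at $e(F)/4$. This proves (a).

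For (b), we have $\sigma(\mathrm{Wh}_n)=0$, and $\upsilon(\mathrm{Wh}_n)=-1$ for all $n$ by [FPR]. Part 3 gives $|\upsilon_t(J_n)|\ge(2n-4)(1-t)$ whenever $1-t<1/(12n+5)$. Also $\upsilon_1(J_n)=0$. Apply (a) to $mJ_n$ and let $1-t$ tend to $1/(12n+5)$.

For (c), choose infinitely many $n$ for which the $f_n$ are linearly independent. The corresponding knots generate a subgroup $\mathbb Z^\infty$. Each nonzero $J$ in it has $\upsilon_1(J)=0$ and $\upsilon_t(J)\ne0$ for some $t$. By (a), $\gamma_4(mJ)\ge m|\upsilon_t(J)|$. ∎
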